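\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wpn}{w^{\mathrm{(p)}}_n}
\newcommand{\wcn}{w^{\mathrm{(c)}}_n}
\newcommand{\wsn}{w^{\mathrm{(s)}}_n}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of sharp non-uniqueness]{A short proof of sharp non-uniqueness for the Navier-Stokes equations in $\R^3$}
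\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Miao, Nie and Ye: for $1\le p<2$, no weak solution of the Navier-Stokes equations in $L^p([0,T];L^\infty(\R^3))$ is unique in that class. The proof is a convex integration scheme in which the velocity is only square integrable and the Reynolds stress is only integrable. Each step adds one shear flow, made of copies of a single space-time bump, and a solution of the linear Stokes system. The latter is small by the dominated convergence theorem. No mollification of the equations, gluing, inverse divergence operator, hierarchy of frequencies or well-posedness theory is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem for a viscous incompressible fluid filling the whole space,
\begin{equation}\label{NS}\tag{NS}
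\left\{\begin{aligned}
&\partial_tu-\Delta u+\Div(u\otimes u)+\nabla P=0,\\
&\Div u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\qquad (t,x)\in[0,T]\times\R^3,
\end{equation}
with velocity $u$ and pressure $P$.

Every divergence-free $u_0\in L^2$ generates a global solution obeying the energy inequality, by the work of Leray \cite{Leray}. The classical sufficient condition for its uniqueness is that of Ladyzhenskaya, Prodi and Serrin: $u\in L^p_tL^q_x$ with $\frac2p+\frac3q\le1$ and $q>3$. Fabes, Jones and Rivi\`ere \cite{FJR} showed that conditions of this type give uniqueness even without an energy inequality, for solutions in the following sense.

\begin{definition}[Weak solution]\label{def}
Let $\mathcal D_T$ be the space of divergence-free fields $\phi\in\mathscr S(\R\times\R^3;\R^3)$ that vanish for $t\ge T$. A \emph{weak solution} (also called a very weak solution) with divergence-free datum $u_0\in L^2(\R^3)$ is a field $u\in L^2([0,T]\times\R^3)$, divergence-free for a.e.\ $t$, such that\footnote{This is the definition of \cite{MNY}, with the sign of $\Delta\phi$ that integration by parts in \eqref{NS} produces.}
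\[
\int_0^T\!\!\int_{\R^3}u\cdot(\partial_t\phi+\Delta\phi)+u\otimes u:\nabla\phi\dd x\dd t=-\int_{\R^3}u_0\cdot\phi(0)\dd x\qquad\text{for all }\phi\in\mathcal D_T .
\]
\end{definition}

Non-unique weak solutions on the torus were first obtained by Buckmaster and Vicol \cite{BV}, who added intermittency to the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}. By concentrating the perturbations in time, Cheskidov and Luo \cite{CL} proved that a periodic solution in $L^p_tL^\infty_x$, $p<2$, is non-unique in that class if it has an interval of regularity. Other mechanisms give non-uniqueness with a force \cite{ABC}, from specially designed data \cite{CP,HWY,HQSZ}, or from smooth periodic data \cite{CDP}.

Following \cite{CL}, one speaks of \emph{weak} non-uniqueness in a class if some solution in it is non-unique, and of \emph{strong} non-uniqueness if all of them are. Miao, Nie and Ye \cite[Theorem 1.2]{MNY} established strong non-uniqueness in $L^p_tL^\infty_x$ on $\R^3$. Our purpose is to give a simple proof of their theorem.

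\begin{theorem}[Sharp and strong non-uniqueness]\label{main}
Let $1\le p<2$ and $T>0$. Every weak solution $u\in L^p([0,T];L^\infty(\R^3))$ of \eqref{NS} is non-unique in this class. More precisely, for each $t_0\in[0,T)$ there are infinitely many weak solutions in $L^p([0,T];L^\infty(\R^3))$ that have the same datum as $u$ and coincide with $u$ for $t<t_0$.
\end{theorem}

\begin{remark}
In \cite{MNY} the iteration takes place on a short interval carrying a smooth solution, and the result is continued to the final time by a Leray-Hopf solution. Here we perturb $u$ itself on all of $(t_0,T)$, so the $L^p_tL^\infty_x$ bound up to time $T$ comes directly from the iteration. The range $p<2$ is optimal; the classical reason is recalled in Remark \ref{sharp}.
\end{remark}

We now describe the proof. As usual, we construct solutions of the Navier-Stokes-Reynolds system
\begin{equation}\label{NSR}\tag{NSR}
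\partial_tu_q-\Delta u_q+\Div(u_q\otimes u_q)+\nabla P_q=\Div R_q,\qquad \Div u_q=0,
\end{equation}
with symmetric stresses $R_q\to0$ in $L^1_{t,x}$. On $\R^3$ the customary approach is to keep $R_q$ smooth and compactly supported. This is achieved with a support-preserving inverse divergence in \cite{IO,Zhao}. In \cite{MNY} it is achieved by splitting $u_q$ into a local and a non-local part and solving a forced Navier-Stokes system in Besov spaces at each step. Three observations let us avoid these constructions.

\emph{First, neither regularity nor compact support has to be propagated.} Up to a pressure, $-R_q$ is a sum of nine tensors $a^2k\otimes k$, with constant vectors $k$ and amplitudes $a\in L^2_{t,x}$. We remove them one at a time, and by density we may take $a\in C_c^\infty$. The principal perturbation is bounded in $L^2_{t,x}$ and lives on a set of times of small measure. Its product with any fixed $L^2_{t,x}$ velocity is therefore small in $L^1_{t,x}$.

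\emph{Second, one bump is enough.} For $k=e_1$ the principal perturbation is $a\,\partial_2\Psi(t,x_2)e_1$, where $\Psi$ is a periodic array of bumps of height $n$, width $\lambda^{-1}$ and duration $\lambda^{-2}$. On a bump, the useful stress $(\partial_2\Psi)^2$ has size $n^2\lambda^2$, while the linear error $(\partial_t-\partial_2^2)\Psi$ has size $n\lambda^2$. Their ratio does not depend on $\lambda$. So we are free to take $\lambda$ very large, and the $L^p_tL^\infty_x$ norm gains the factor $\lambda^{1-2/p}$.

\emph{Third, the linear Stokes flow absorbs all remaining errors.} Each of them is a fixed test function times a function of $(t,x_2)$ that is bounded in $L^1_{\rm loc}$ and tends weakly to zero. The \emph{one-dimensional} heat kernel lies in $L^2_{t,x}\cap L^p_tL^\infty_x$ for $p<2$. For this reason the Stokes flow driven by such an error tends to zero strongly in both norms (Lemma \ref{stokes}).

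Several ingredients are borrowed. Removing one rank-one tensor at a time goes back to Nash \cite{Nash}. Intermittent shear flows come from \cite{BBV} and are also the building blocks of \cite{MNY}. The basic mechanism, strong concentration in time with mild concentration in space, is due to Cheskidov and Luo \cite{CL}, and pulses on the parabolic time scale are also central to \cite{CP,CDP}. An iteration statement free of frequencies is used in \cite{MS,CL}, and a periodic version for rough backgrounds, obtained by mollification, is \cite[Lemma 8.4]{Li}. The idea of absorbing errors that are not in divergence form into an auxiliary flow is taken from \cite{MNY}; compare also the Newton step of \cite{GR}. What we add is Lemma \ref{stokes} and the resulting one-parameter step, Proposition \ref{step}, which acts directly on pairs in $L^2\times L^1$. No result of the cited papers is used in the proof.

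\section{Preliminaries}

We need two tools: an explicit form of the usual geometric lemma, and a convergence lemma for the Stokes system.

\smallskip
\noindent\textbf{Notation.} From now on $p\in[1,2)$ and $0\le t_0<T$ are fixed. Space-time norms are taken over $(0,T)\times\R^3$. We put
\[
Q=(t_0,T)\times\R^3,\qquad X=L^2_{t,x}\cap L^p_tL^\infty_x ,
\]
and extend functions on $Q$ by zero. The Leray projector is $\PP$, the Fourier transform in $x$ is $\widehat{\ \cdot\ }$, and $|R|$ is the Frobenius norm of a matrix. Constants in $\lesssim$ may depend on $p$, $T$ and on fixed test functions, but not on $n$ or $\xi$.

\begin{lemma}[Geometric lemma]\label{geom}
Let $\Lambda$ consist of the nine unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. There are continuous functions $a_k$, $k\in\Lambda$, on the symmetric $3\times3$ matrices such that
\[
R+\sum_{k\in\Lambda}a_k(R)^2\,k\otimes k=3|R|\,\Id,\qquad a_k(R)^2\le2|R| .
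\]
\end{lemma}

\begin{proof}
Put $c_k=R_{ii}$ for $k=e_i$, and $c_k=\pm R_{ij}$ for $k=(e_i\pm e_j)/\sqrt2$. Then $R=\sum c_k\,k\otimes k$, $|c_k|\le|R|$ and $\sum k\otimes k=3\,\Id$. Take $a_k(R)=(|R|-c_k)^{1/2}$.
\end{proof}

\begin{definition}
For smooth functions $m_n(t,y)$ on $\R^2$, we write $m_n\rightharpoonup0$ if $(m_n)$ is bounded in $L^1_{\rm loc}(\R^2)$ and $\iint m_n\varphi\to0$ for every bounded, compactly supported, Riemann integrable $\varphi$. This holds in particular if $m_n\to0$ in $L^1_{\rm loc}(\R^2)$.
\end{definition}

For $f\in C_c^\infty(Q;\R^3)$ let
\[
\St f(t)=\int_0^te^{(t-s)\Delta}\PP f(s)\dd s .
\]
This field belongs to $C^1([0,T];H^2)$, is divergence-free, vanishes for $t\le t_0$, and satisfies $(\partial_t-\Delta)\St f=\PP f$.

\begin{lemma}[Stokes flow with a layered force]\label{stokes}
If $b\in C_c^\infty(Q;\R^3)$ and $m_n\rightharpoonup0$, then $z_n=\St\big(m_n(t,x_2)\,b\big)$ tends to $0$ in $X$.
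\end{lemma}

\begin{proof}
The symbol of $\PP$ is an orthogonal projection, so
\begin{equation}\label{duhamel}
|\widehat{z_n}(t,\xi)|\le\Big|\int_0^te^{-(t-s)|\xi|^2}\,\widehat{m_nb}(s,\xi)\dd s\Big| .
\end{equation}
Choose $K$ with $\supp b\subset(0,T)\times[-K,K]^3$. Since $m_n$ does not depend on $x_1$ or $x_3$,
\[
(1+\xi_1^2)(1+\xi_3^2)\,|\widehat{m_nb}(s,\xi)|\le\big\|m_n(1-\partial_1^2)(1-\partial_3^2)b\,(s)\big\|_{L^1(\R^3)}\lesssim\int_{-K}^K|m_n(s,y)|\dd y ,
\]
and the right side is bounded in $L^1(0,T)$. We also have $\int_0^Te^{-t|\xi|^2}\dd t\lesssim(1+\xi_2^2)^{-1}$. Young's inequality in time therefore gives
\begin{equation}\label{dom}
\|\widehat{z_n}(\cdot,\xi)\|_{L^r(0,T)}\lesssim(1+\xi_1^2)^{-1}(1+\xi_2^2)^{-1/r}(1+\xi_3^2)^{-1},\qquad1\le r\le\infty .
\end{equation}

For fixed $(t,\xi)$, the integral in \eqref{duhamel} equals $\iint m_n\varphi$, where
\[
\varphi(s,x_2)=\mathbf 1_{(0,t)}(s)\,e^{-(t-s)|\xi|^2}\iint b(s,x)e^{-ix\cdot\xi}\dd x_1\dd x_3
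\]
is bounded, compactly supported and continuous off the line $s=t$. Hence $\widehat{z_n}(t,\xi)\to0$. By \eqref{dom} with $r=\infty$ and bounded convergence, $\|\widehat{z_n}(\cdot,\xi)\|_{L^r(0,T)}\to0$ for each $\xi\ne0$ and each $r<\infty$.

Finally, Plancherel's theorem, Fourier inversion and Minkowski's inequality give
\[
\|z_n\|_{L^2_{t,x}}^2\lesssim\int_{\R^3}\|\widehat{z_n}(\cdot,\xi)\|^2_{L^2(0,T)}\dd\xi,\qquad
\|z_n\|_{L^p_tL^\infty_x}\lesssim\int_{\R^3}\|\widehat{z_n}(\cdot,\xi)\|_{L^p(0,T)}\dd\xi .
\]
By \eqref{dom} both integrands have integrable majorants independent of $n$; for the second one we use $2/p>1$. Dominated convergence finishes the proof.
\end{proof}

\section{Induction scheme}

\subsection{Admissible pairs}
Fix a weak solution $u$ with datum $u_0$. Let $v\in L^2_{t,x}$ be divergence-free and let $R\in L^1_{t,x}$ be a symmetric tensor field. We call $(v,R)$ \emph{admissible} if $(v,R)=(u,0)$ for $t<t_0$ and
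\begin{equation}\label{weakNSR}
\int_0^T\!\!\int_{\R^3}v\cdot(\partial_t\phi+\Delta\phi)+(v\otimes v-R):\nabla\phi\dd x\dd t=-\int_{\R^3}u_0\cdot\phi(0)\dd x
\end{equation}
for all $\phi\in\mathcal D_T$. This is the weak form of \eqref{NSR}.

New admissible pairs arise as follows. Suppose that $w\in C^1([0,T];H^2)$ is divergence-free, vanishes for $t\le t_0$, and satisfies
\begin{equation}\label{lin}
(\partial_t-\Delta)w=\PP\Div F\qquad\text{for a symmetric tensor field }F\in C_c^\infty(Q).
\end{equation}
Integration by parts gives $\iint w\cdot(\partial_t\phi+\Delta\phi)=\iint F:\nabla\phi$ for $\phi\in\mathcal D_T$. Hence, if $(v,R)$ is admissible, then so is
\begin{equation}\label{update}
\big(v+w,\ R+F+w\otimes w+v\otimes w+w\otimes v\big).
\end{equation}

\subsection{Iterative procedure}
Let $\delta_q=4^{-q}$. Admissibility is the only inductive hypothesis.

\begin{proposition}\label{iteration}
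For every admissible pair $(u_q,R_q)$ there is an admissible pair $(u_{q+1},R_{q+1})$ such that
\begin{gather}
\|R_{q+1}\|_{L^1_{t,x}}\le\delta_{q+1},\qquad\|u_{q+1}-u_q\|_{L^p_tL^\infty_x}\le\delta_{q+1},\label{it1}\\
\|u_{q+1}-u_q\|_{L^2_{t,x}}\le13\|R_q\|_{L^1_{t,x}}^{1/2}+\delta_{q+1}.\label{it2}
\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Take a nonzero divergence-free $\zeta\in C_c^\infty(Q;\R^3)$. Then $\Delta\zeta\ne0$, and we normalize $\|\Delta\zeta\|_{L^p_tL^\infty_x}=1$. For an integer $N\ge1$, the field $w=N\Delta\zeta$ satisfies \eqref{lin} with
\[
F=N(\partial_t-\Delta)\big(\nabla\zeta+(\nabla\zeta)^{\mathrm T}\big).
\]
Applying \eqref{update} to $(u,0)$, we get an admissible pair $(u_1,R_1)$ with $u_1=u+N\Delta\zeta$.

Proposition \ref{iteration} now produces admissible pairs $(u_q,R_q)$ for all $q\ge1$. By \eqref{it1} and \eqref{it2}, $R_q\to0$ in $L^1_{t,x}$ and $\sum_q\|u_{q+1}-u_q\|_X<\infty$. So $u_q$ converges in $L^2_{t,x}$ to a divergence-free field $v_N$, equal to $u$ for $t<t_0$, and $u_q\otimes u_q\to v_N\otimes v_N$ in $L^1_{t,x}$. Passing to the limit in \eqref{weakNSR} shows that $v_N$ is a weak solution on $[0,T]$ with datum $u_0$. Moreover,
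\[
\|v_N-u-N\Delta\zeta\|_{L^p_tL^\infty_x}\le\sum_{q\ge2}\delta_q<\frac12 .
\]
Therefore $u,v_1,v_2,\dots$ are pairwise distinct, and they all belong to $L^p_tL^\infty_x$ because $u$ does. \qed

\begin{remark}[Sharpness]\label{sharp}
Two weak solutions $u,v\in L^2_tL^\infty_x$ with the same datum coincide, by a standard duality argument (cf.\ \cite[Appendix A]{CL}). Let $\tau\le T$ and let $g\in C_c^\infty((0,\tau)\times\R^3)$ be divergence-free. The field $\phi(t)=\int_t^\infty e^{(s-t)\Delta}g(s)\dd s$, cut off at negative times, lies in $\mathcal D_T$. On $[0,T]$ it satisfies $\partial_t\phi+\Delta\phi=-g$ and $\|\nabla\phi\|_{L^\infty_tL^2_x}\le\|g\|_{L^2_{t,x}}$. Testing both equations with $\phi$ and taking the supremum over $\|g\|_{L^2_{t,x}}\le1$ gives
\[
\|u-v\|_{L^2((0,\tau)\times\R^3)}\le\int_0^\tau\big(\|u\|_{L^\infty}+\|v\|_{L^\infty}\big)\|u-v\|_{L^2}\dd t .
\]
The Cauchy-Schwarz inequality on successive short intervals yields $u=v$.
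\end{remark}

\section{Proof of Proposition \ref{iteration}}

The main step is to add a single rank-one tensor to the stress.

\begin{proposition}\label{step}
Let $(v,R)$ be admissible, let $k$ be a unit vector, and let $a\in L^2(Q)$. There are admissible pairs $(v+w_n,R^{(n)})$ such that, as $n\to\infty$,
\[
\|w_n\|_{L^p_tL^\infty_x}\to0,\qquad\|w_n\|_{L^2_{t,x}}\to\|a\|_{L^2_{t,x}},\qquad R^{(n)}\to R+a^2k\otimes k\quad\text{in }L^1_{t,x}.
\]
\end{proposition}

We prove this in Sections \ref{s1}--\ref{s4} and deduce Proposition \ref{iteration} in Section \ref{s5}. The map $a\mapsto a^2$ is continuous from $L^2$ to $L^1$, so by density and a diagonal argument we may assume that $a\in C_c^\infty(Q)$. After rotating the coordinates we may also assume that $k=e_1$.

\subsection{Intermittent shear flow}\label{s1}
Fix $\psi(t,y)\in C_c^\infty((0,1)^2)$ with $\iint(\partial_y\psi)^2=1$. For $n\ge1$ let $\lambda=2^n$, and define on $\R^2$
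\begin{gather*}
\Psi_n(t,y)=n\sum_{j,l\in\mathbb Z}\psi\big(\lambda^2(t-j/n),\ \lambda y-ln^3\big),\\
G_n=\partial_y\Psi_n,\qquad H_n=(\partial_t-\partial_y^2)\Psi_n .
\end{gather*}
For $t\in(0,T)$, these functions vanish unless $t$ lies in
\[
I_n=(0,T)\cap\bigcup_{j\in\mathbb Z}\big(j/n,\ j/n+\lambda^{-2}\big),\qquad|I_n|\lesssim n\lambda^{-2}.
\]

\begin{lemma}\label{profile}
As $n\to\infty$:
\begin{enumerate}
\item[(i)] $G_n^2-1\rightharpoonup0$;
\item[(ii)] $\Psi_n$, $G_n$ and $H_n$ tend to $0$ in $L^1_{\rm loc}(\R^2)$;
\item[(iii)] $\|\Psi_n\|_{L^2(0,T;L^\infty(\R))}+\|G_n\|_{L^p(0,T;L^\infty(\R))}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\R^2$ by the cells $[\frac jn,\frac{j+1}n)\times[\frac{ln^3}\lambda,\frac{(l+1)n^3}\lambda)$. They have area $n^2/\lambda$, and their diameter tends to $0$. Each cell contains exactly one bump. It is supported in a rectangle of area $\lambda^{-3}$, which is the fraction $(n\lambda)^{-2}$ of the cell. Also
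\[
|\Psi_n|\lesssim n,\qquad|G_n|\lesssim n\lambda,\qquad|H_n|\lesssim n\lambda^2 .
\]
So the averages of $|\Psi_n|$, $|G_n|$ and $|H_n|$ over each cell are $O(1/n)$, which proves (ii).

The average of $G_n^2$ over each cell is $(n\lambda)^2(n\lambda)^{-2}\iint(\partial_y\psi)^2=1$. Hence $G_n^2$ is bounded in $L^1_{\rm loc}$. For a real, compactly supported, Riemann integrable $\varphi$, it also follows that $\iint G_n^2\varphi$ lies between the lower and upper Darboux sums of $\varphi$ for this tiling. Both sums tend to $\iint\varphi$, which proves (i).

The quantity in (iii) is at most a constant times
\[
n|I_n|^{1/2}+n\lambda|I_n|^{1/p}\lesssim n^{3/2}\lambda^{-1}+n^2\lambda^{1-2/p},
\]
and this tends to $0$ because $\lambda=2^n$ and $p<2$.
\end{proof}

\subsection{Construction of the perturbation}\label{s2}
From now on $\Psi_n,G_n,H_n$ are evaluated at $(t,x_2)$, and $\nabla^\perp=(\partial_2,-\partial_1,0)$. The principal perturbation and its incompressibility corrector are
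\[
\wpn=aG_ne_1,\qquad\wcn=\Psi_n\nabla^\perp a .
\]
Their sum $\nabla^\perp(a\Psi_n)$ is divergence-free, and $(\partial_t-\Delta)(\wpn+\wcn)=\nabla^\perp h_n$, where
\begin{equation}\label{h}
h_n=(\partial_t-\Delta)(a\Psi_n)=H_n\,a-2G_n\,\partial_2a+\Psi_n\,(\partial_t-\Delta)a .
\end{equation}
Define the symmetric tensor field
\[
F_n=h_n\,(e_1\otimes e_2+e_2\otimes e_1)+(1-G_n^2)\,a^2\,e_1\otimes e_1\in C_c^\infty(Q).
\]
Since $G_n$ does not depend on $x_1$,
\begin{equation}\label{f}
\Div F_n=\nabla^\perp h_n+f_n,\qquad\text{where}\quad f_n=2\,\partial_1h_n\,e_2+(1-G_n^2)\,\partial_1(a^2)\,e_1 .
\end{equation}
We absorb $f_n$ with a Stokes corrector, setting
\[
\wsn=\St f_n,\qquad w_n=\wpn+\wcn+\wsn .
\]
Then $w_n\in C^1([0,T];H^2)$ is divergence-free, vanishes for $t\le t_0$, and satisfies
\[
(\partial_t-\Delta)w_n=\nabla^\perp h_n+\PP f_n=\PP\Div F_n .
\]
By \eqref{update}, the pair $(v+w_n,R^{(n)})$ is admissible, with
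\begin{equation}\label{Rn}
R^{(n)}=R+F_n+w_n\otimes w_n+v\otimes w_n+w_n\otimes v .
\end{equation}

\subsection{Estimates for the perturbation}\label{s3}
Lemma \ref{profile}(i), tested with $\varphi=\iint a^2\dd x_1\dd x_3$, and Lemma \ref{profile}(iii) give
\begin{equation}\label{est-p}
\|\wpn\|_{L^2_{t,x}}\to\|a\|_{L^2_{t,x}},\qquad\|\wpn\|_{L^p_tL^\infty_x}\to0 .
\end{equation}
Lemma \ref{profile}(iii) also gives $\|\wcn\|_X\lesssim\|\Psi_n\|_{L^2_tL^\infty_x}\to0$.

When $\partial_1$ is applied to \eqref{h}, it falls only on $a$. So by \eqref{f}, $f_n$ is a sum of four terms $m_n(t,x_2)\,b$, where $b\in C_c^\infty(Q;\R^3)$ is independent of $n$ and $m_n$ is one of $H_n$, $G_n$, $\Psi_n$, $1-G_n^2$. In each case $m_n\rightharpoonup0$ by Lemma \ref{profile}, and Lemma \ref{stokes} shows that $\|\wsn\|_X\to0$. Thus
\begin{equation}\label{est-c}
\|w_n-\wpn\|_X\to0 .
\end{equation}
The first two limits in Proposition \ref{step} follow from \eqref{est-p} and \eqref{est-c}.

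\subsection{Estimates for the Reynolds stress}\label{s4}
Since $G_n^2a^2e_1\otimes e_1=\wpn\otimes\wpn$, formula \eqref{Rn} reads
\begin{align*}
R^{(n)}-R-a^2e_1\otimes e_1={}&h_n(e_1\otimes e_2+e_2\otimes e_1)+\big(w_n\otimes w_n-\wpn\otimes\wpn\big)\\
&+\big(v\otimes w_n+w_n\otimes v\big).
\end{align*}
The first term on the right tends to $0$ in $L^1_{t,x}$ by \eqref{h} and Lemma \ref{profile}(ii). So does the second, by \eqref{est-p}, \eqref{est-c} and the Cauchy-Schwarz inequality. For the third, recall that $\wpn$ vanishes for $t\notin I_n$, so that
\[
\|v\otimes w_n\|_{L^1_{t,x}}\le\|v\|_{L^2(I_n\times\R^3)}\|\wpn\|_{L^2_{t,x}}+\|v\|_{L^2_{t,x}}\|w_n-\wpn\|_{L^2_{t,x}} .
\]
This tends to $0$ by \eqref{est-p} and \eqref{est-c}, because $v\in L^2_{t,x}$ and $|I_n|\to0$. Proposition \ref{step} is proved. \qed

\subsection{Passing from level $q$ to level $q+1$}\label{s5}
Let $(u_q,R_q)$ be admissible. The nine functions $a_k(R_q)$ of Lemma \ref{geom} vanish for $t<t_0$ and satisfy
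\[
\|a_k(R_q)\|_{L^2_{t,x}}\le\sqrt2\,\|R_q\|_{L^1_{t,x}}^{1/2}.
\]
Starting from $(u_q,R_q)$, apply Proposition \ref{step} nine times in succession, once for each $k\in\Lambda$, with $a=a_k(R_q)$. Each time, take $n$ so large that all three quantities are within $\delta_{q+1}/9$ of their limits. We obtain an admissible pair $(u_{q+1},\widetilde R)$ with
\begin{gather*}
\|u_{q+1}-u_q\|_{L^p_tL^\infty_x}\le\delta_{q+1},\qquad\|u_{q+1}-u_q\|_{L^2_{t,x}}\le9\sqrt2\,\|R_q\|_{L^1_{t,x}}^{1/2}+\delta_{q+1},\\
\big\|\widetilde R-3|R_q|\,\Id\big\|_{L^1_{t,x}}=\Big\|\widetilde R-R_q-\sum_{k\in\Lambda}a_k(R_q)^2k\otimes k\Big\|_{L^1_{t,x}}\le\delta_{q+1}.
\end{gather*}
Put $R_{q+1}=\widetilde R-3|R_q|\,\Id$. It vanishes for $t<t_0$, and $\Id:\nabla\phi=\Div\phi=0$ for $\phi\in\mathcal D_T$, so $(u_{q+1},R_{q+1})$ is admissible. Since $9\sqrt2<13$, it satisfies \eqref{it1} and \eqref{it2}. This proves Proposition \ref{iteration}. \qed

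\end{document}
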